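\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BM}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the large deviations exponent for the\\ $M/H_2/n+M$ queue in the Halfin-Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Halfin-Whitt regime, the normalized steady-state queue length of the $M/H_2/n+M$ queue has a weak limit $W$. Mukherjee, Li and Goldberg (2018) computed $\lim_{x\to\infty}x^{-2}\log P(W>x)$ when the abandonment rate is below both service rates, and thereby disproved a conjecture of Dai and He. We give a proof of their theorem in about two pages. We drive the limiting diffusion and a linear Ornstein-Uhlenbeck process with the same noise, and read off both bounds from the ordinary differential equations satisfied by their difference. Apart from the known diffusion limit, the proof needs only elementary stochastic calculus, Slepian's inequality and the reflection principle. It places $P(W>x)$ between two explicit Gaussian tails for every $x\ge0$. A short additional argument shows that the same exponent is correct for every positive abandonment rate.
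\end{abstract}

\noindent\textbf{Key words:} many-server queues, abandonments, Halfin-Whitt regime, large deviations, pathwise comparison, Ornstein-Uhlenbeck process.

\section{Introduction.}

\subsection{Diffusion approximations for queues with abandonments.}
In the regime of Halfin and Whitt \cite{HW}, a queue has $n$ servers and its offered load differs from $n$ by order $n^{1/2}$. With abandonments and exponential service times, the scaled number in system converges to a one-dimensional diffusion whose invariant law is explicit \cite{GMR}. For phase-type service times, Dai, He and Tezcan \cite{DHT} showed that the limit is a piecewise Ornstein-Uhlenbeck (OU) process. Dieker and Gao \cite{DG} proved that this process is ergodic, and Dai, Dieker and Gao \cite{DDG} proved that the scaled steady states converge to its invariant law. No formula for that law is known in general.

\subsection{Large deviations and the conjecture of Dai and He.}
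Let $W$ be the limit of the scaled steady-state number of waiting jobs. For hyper-exponential service times, Gamarnik and Stolyar \cite{GS} proved that $W$ has a sub-Gaussian tail. Arapostathis, Hmedi and Pang \cite{AHP} later obtained such bounds from Foster-Lyapunov inequalities. Neither work identifies the exponent. Sharp tail bounds for an overloaded Markovian single-server queue with abandonments appear in \cite{WM}.

Dai and He \cite{DH} conjectured that the exponent depends on the service distribution only through its first two moments. For Poisson arrivals, abandonment rate $\theta$, and a mean-one mixture of exponentials with rates $\mu_1,\mu_2$, their prediction for $\lim_{x\to\infty}x^{-2}\log P(W>x)$ is
\begin{equation}\label{conj}
-\frac{\theta\mu_1\mu_2}{2(\mu_1+\mu_2-1)}.
\end{equation}

\subsection{The proof of Mukherjee, Li and Goldberg.}
The conjecture was disproved in \cite{MLG}, where the true exponent is computed for $\theta<\min(\mu_1,\mu_2)$. We know of no other proof of that theorem.

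The upper bound in \cite{MLG} extends the method of Gamarnik and Goldberg \cite{GG}. The queue is coupled, job by job, with a system whose servers never idle. That system is represented by a generalized Skorokhod map and shown to converge weakly. The resulting Gaussian supremum is then controlled by Dudley's entropy bound and Borell's inequality. The lower bound uses a second coupling, with an infinite-server queue, together with explicit covariance formulas, Slepian's inequality, and an estimate for the probability of staying above a boundary.

\subsection{Overview of contribution.}
We work only with the limiting diffusion, using the results of \cite{DHT,DG,DDG} on which \cite{MLG} also relies. Subtracting a linear OU process driven by the same noise leaves two ordinary differential equations. One sign in these equations gives the upper bound, and another gives the lower bound. We need no coupling of queues, Skorokhod map, new limit theorem, entropy bound or concentration inequality, and we compute only one limiting variance. No result of \cite{MLG} is used.

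Several ideas come from earlier work. Our coordinates and the linear OU process are those of \cite{MLG}. So is the Gaussian process in our upper bound, up to time reversal and initial conditions. The concluding section of \cite{MLG} also proposes looking for comparisons in the diffusion limit itself. Bounding a queue from its last visit to zero is classical, as are differential inequalities of the kind used in our lower bound. Comparing a Gaussian process with a time-changed Brownian motion by Slepian's inequality is a standard device (see e.g.\ \cite{DMR}), and Goldberg \cite{G} applied Slepian's inequality in the Halfin-Whitt regime. What we add is the pair of pathwise comparisons in Lemmas \ref{pathup} and \ref{pathlow}, and their consequences.

\subsection{Outline of rest of paper.}
Section \ref{MainSec} states the results, and Section \ref{SetupSec} introduces the two processes. Sections \ref{UpperSec} and \ref{LowerSec} prove the upper and lower bounds. Section \ref{AllSec}, which is not needed for the theorem of \cite{MLG}, removes the restriction on $\theta$. Section \ref{ConcSec} concludes. The appendix contains the algebra comparing the exponent with \eqref{conj}.

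\section{Main results.}\label{MainSec}

\subsection{Model and notation.}
Fix $B\in\mathbb R$, rates $\theta>0$ and $0<\mu_1\le\mu_2$, and $p_1,p_2\in(0,1)$ with $p_1+p_2=1$. The $n$th system is a first-come-first-served queue with $n$ servers and Poisson arrivals of rate $n+Bn^{1/2}$. Patience times are exponential with rate $\theta$. A service time $S$ is exponential with rate $\mu_i$ with probability $p_i$, and time is scaled so that
\[
\E[S]=p_1/\mu_1+p_2/\mu_2=1.
\]
Let $W$ be the weak limit of $n^{-1/2}$ times the steady-state number of waiting jobs; it is denoted $W^\infty(\infty)$ in \cite{MLG}. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, let $\overline\Phi$ be the standard normal tail function, and set
\[
\sigma^2=\frac{\theta+\mu_1+\mu_2-1}{\theta(\theta+\mu_1\mu_2)}.
\]

\subsection{Main results.}
\begin{assumption}\label{A1}
$0<\theta<\min(\mu_1,\mu_2)$.
\end{assumption}

\begin{theorem}[Mukherjee, Li and Goldberg \cite{MLG}]\label{main1}
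Under Assumption \ref{A1},
\begin{equation}\label{ld}
\lim_{x\to\infty}x^{-2}\log P(W>x)=-\frac1{2\sigma^2}=-\frac{\theta(\theta+\mu_1\mu_2)}{2(\theta+\mu_1+\mu_2-1)}.
\end{equation}
For every $\theta>0$, the right-hand side is strictly smaller than \eqref{conj} if $\mu_1\ne\mu_2$. Moreover, two hyper-exponential distributions with equal first and second moments can have different exponents at the same $\theta$.
\end{theorem}

We deduce \eqref{ld} from the following bounds.

\begin{theorem}\label{main2}
Under Assumption \ref{A1}, for all $x\ge0$,
\[
\overline\Phi\Big(\frac{x-B/\theta}{\sigma}\Big)\ \le\ P(W>x)\ \le\ 2\,\overline\Phi\Big(\frac{x-B^+/\theta}{\sigma}\Big).
\]
The upper bound holds for every $\theta>0$.
\end{theorem}

The last result answers a question left open in \cite{MLG}.

\begin{theorem}\label{main3}
The limit \eqref{ld} holds for every $\theta>0$.
\end{theorem}

\subsection{Discussion.}
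For $B\ge0$, Theorem \ref{main2} determines every tail probability to within a factor of two. The constants $1$ and $2$ cannot be improved. To see this, take $\mu_1=\mu_2=1$ and $B=0$. The limiting number in system then has stationary density proportional to $\exp\big(-\frac12(x^-)^2-\frac\theta2(x^+)^2\big)$, so
\[
P(W>x)=\frac{2}{1+\sqrt\theta}\,\overline\Phi(x/\sigma).
\]
The prefactor tends to $2$ as $\theta\downarrow0$ and to $1$ as $\theta\uparrow1$. Taking $\theta>1$ shows that the lower bound of Theorem \ref{main2}, unlike \eqref{ld}, can fail without Assumption \ref{A1}.

\section{The limit process and a linear OU process.}\label{SetupSec}

\subsection{Review of the diffusion limit.}
The following is the only result about queues that we use. Let $\kappa_1,\kappa_2$ be independent standard Brownian motions.

\begin{lemma}[\cite{DHT,DG,DDG}]\label{limit}
Let $\theta>0$, and let $Y=(Y_1,Y_2)$ be the strong solution of
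\begin{equation}\label{Y}
dY_i=\big[Bp_i-\mu_i(Y_i-p_iX^+)-\theta p_iX^+\big]dt+\sqrt{2p_i}\,d\kappa_i,\qquad X=Y_1+Y_2.
\end{equation}
Then $Y$ has a unique invariant probability measure $\pi$. From every starting point, the law of $Y(t)$ converges to $\pi$ in total variation. The law of $W$ is the law of $X^+$ under $\pi$.
\end{lemma}

Equation \eqref{Y} is the limit of \cite{DHT}, as written in \cite[Section 2.1]{DG} and specialized to Poisson arrivals. Ergodicity is \cite[Theorem 3]{DG}. The last assertion is \cite[Corollary 1]{DDG}, which uses the equivalent coordinates $X$ and $Y_i-p_iX^+$. In particular, when $Y(0)=0$,
\begin{equation}\label{erg}
P(W>x)=\lim_{t\to\infty}P\big(X(t)>x\big)\qquad\text{for all }x\ge0.
\end{equation}

\subsection{A change of coordinates.}
Define
\[
m=p_2\mu_1+p_1\mu_2,\qquad a=p_1\mu_1+p_2\mu_2,\qquad k=p_1p_2(\mu_1-\mu_2)^2\ge0.
\]
Then
\begin{equation}\label{id}
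m=\mu_1\mu_2,\qquad a+m=\mu_1+\mu_2,\qquad am-k=\mu_1\mu_2.
\end{equation}
The first identity is $\E[S]=1$, and the other two follow from $p_1+p_2=1$.

Let $H=p_2Y_1-p_1Y_2$ and $V=(\mu_2-\mu_1)H$. We have
\[
Y_1-p_1X^+=H-p_1X^-,\qquad Y_2-p_2X^+=-H-p_2X^-,\qquad X^+=X+X^-.
\]
Substituting these in \eqref{Y} gives\footnote{The corresponding equation for $H$ in \cite[Section 6.1]{MLG} has $p_1p_2\mu_1\mu_2$ as the coefficient of $X^-$, where the substitution gives $p_1p_2(\mu_1-\mu_2)$. This does not affect the argument of \cite{MLG}, which uses the equation only while $X^-=0$. Our argument depends on the sign of this term.}
\begin{equation}\label{VX}
\begin{aligned}
dV&=\big[-mV-kX^-\big]dt+\sqrt{2k}\,d\BM_1,\\
dX&=\big[B+V-\theta X+(a-\theta)X^-\big]dt+\sqrt2\,d\BM_2.
\end{aligned}
\end{equation}
Here $\BM_1=\sqrt{p_2}\,\kappa_1-\sqrt{p_1}\,\kappa_2$ and $\BM_2=\sqrt{p_1}\,\kappa_1+\sqrt{p_2}\,\kappa_2$ are independent standard Brownian motions. The process $V$ measures the service rate lost to an excess of slow jobs in service, and $X^-$ measures idleness.

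\subsection{The linear process.}
Delete $B$ and the terms in $X^-$ from \eqref{VX}, keep the same noise, and start from zero:
\begin{equation}\label{UZ}
dU=-mU\,dt+\sqrt{2k}\,d\BM_1,\qquad dZ=(U-\theta Z)\,dt+\sqrt2\,d\BM_2,\qquad U(0)=Z(0)=0.
\end{equation}
The pair $(U,Z)$ is a centered Gaussian process.

\begin{lemma}\label{var}
$\lim_{t\to\infty}\E[Z(t)^2]=\sigma^2$.
\end{lemma}
\begin{proof}
By It\^o's formula,
\begin{gather*}
\tfrac{d}{dt}\E[U^2]=2k-2m\E[U^2],\qquad \tfrac{d}{dt}\E[UZ]=\E[U^2]-(m+\theta)\E[UZ],\\
\tfrac{d}{dt}\E[Z^2]=2+2\E[UZ]-2\theta\E[Z^2].
\end{gather*}
By \eqref{id}, $k/m=a-1$. Hence the three moments converge, in turn, to
\[
a-1,\qquad\frac{a-1}{m+\theta},\qquad\frac1\theta\Big(1+\frac{a-1}{m+\theta}\Big)=\sigma^2.\qedhere
\]
\end{proof}

Finally, set
\[
b(t)=\frac B\theta\big(1-e^{-\theta t}\big),\qquad \Delta=U-V,\qquad D=X-Z-b.
\]
The noise cancels in these differences. Along almost every path they are continuously differentiable, with
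\begin{equation}\label{ode}
\Delta'=-m\Delta+kX^-,\qquad D'=-\theta D-\Delta+(a-\theta)X^-.
\end{equation}
In Sections \ref{UpperSec} and \ref{LowerSec} we take $Y(0)=0$. Then $D(0)=\Delta(0)=0$, and
\begin{equation}\label{sign}
U(t)-V(t)=\Delta(t)=k\int_0^te^{-m(t-s)}X^-(s)\,ds\ \ge\ 0.
\end{equation}
In words, idleness can only lower $V$.

\section{Upper bound.}\label{UpperSec}
In this section $\theta>0$ is arbitrary. Fix $t>0$ and define the continuous centered Gaussian process
\begin{equation}\label{G}
G(s)=\int_s^te^{-\theta(t-u)}\big(U(u)\,du+\sqrt2\,d\BM_2(u)\big)=Z(t)-e^{-\theta(t-s)}Z(s),\qquad 0\le s\le t.
\end{equation}
Note that $G(0)=Z(t)$ and $G(t)=0$.

\subsection{A pathwise upper bound.}
\begin{lemma}\label{pathup}
Almost surely, $X(t)\le B^+/\theta+\max_{0\le s\le t}G(s)$.
\end{lemma}
\begin{proof}
The right-hand side is non-negative, so assume $X(t)>0$. Let $\tau$ be the last zero of $X$ in $[0,t]$. On $[\tau,t]$ we have $X^-=0$, so \eqref{ode} and \eqref{sign} give $D'\le-\theta D$. Therefore
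\[
D(t)\le e^{-\theta(t-\tau)}D(\tau)=-e^{-\theta(t-\tau)}\big(Z(\tau)+b(\tau)\big).
\]
Add $Z(t)+b(t)$ to both sides. Since $b(t)-e^{-\theta(t-\tau)}b(\tau)=b(t-\tau)\le B^+/\theta$, this gives $X(t)\le G(\tau)+B^+/\theta$.
\end{proof}

\subsection{Slepian's inequality and the maximum of $G$.}
\begin{lemma}[Slepian's inequality \cite{Slepian,Adler}]\label{slep}
Let $G$ and $\widetilde G$ be continuous centered Gaussian processes on $[0,t]$. Suppose that $\E[G(r)G(s)]\ge\E[\widetilde G(r)\widetilde G(s)]$ for all $r,s$, with equality when $r=s$. Then $P(\max G>y)\le P(\max\widetilde G>y)$ for all $y\in\mathbb R$.
\end{lemma}

\begin{lemma}\label{max}
The process \eqref{G} satisfies $P\big(\max_{0\le s\le t}G(s)>y\big)\le2P\big(Z(t)>y\big)$ for all $y\in\mathbb R$.
\end{lemma}
\begin{proof}
The OU process $U$ is independent of $\BM_2$, and $\E[U(u)U(w)]=e^{-m(w-u)}\E[U(u)^2]\ge0$ for $u\le w$. Hence, for $r\le s\le t$,
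\begin{equation}\label{pos}
\Cov\big(G(r)-G(s),\,G(s)\big)=\int_r^s\!\int_s^te^{-\theta(2t-u-w)}\,\E[U(u)U(w)]\,dw\,du\ \ge\ 0.
\end{equation}
Write $v(s)=\E[G(s)^2]$. For $r\le s$, \eqref{pos} gives both $v(r)\ge v(s)$ and $\E[G(r)G(s)]\ge v(s)$.

Let $\beta$ be a standard Brownian motion. The process $\widetilde G(s)=\beta(v(s))$ has covariance $\min(v(r),v(s))$, so Lemma \ref{slep} applies. Together with the reflection principle, it yields
\[
P(\max G>y)\le P\Big(\max_{0\le u\le v(0)}\beta(u)>y\Big)\le2P\big(\beta(v(0))>y\big)=2P\big(Z(t)>y\big).\qedhere
\]
\end{proof}

\subsection{Proof of upper bound part of Theorem \ref{main2}.}
Lemmas \ref{pathup} and \ref{max} give $P(X(t)>x)\le2P(Z(t)>x-B^+/\theta)$. Let $t\to\infty$, and apply \eqref{erg} and Lemma \ref{var}. \qed

\section{Lower bound.}\label{LowerSec}

\subsection{A pathwise lower bound.}
\begin{lemma}\label{pathlow}
Under Assumption \ref{A1}, almost surely $X(t)\ge Z(t)+b(t)$ for all $t\ge0$.
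\end{lemma}
\begin{proof}
Let $F=(m-\theta)D-\Delta$. By \eqref{ode} and \eqref{id},
\[
F'+\theta F=\big[(m-\theta)(a-\theta)-k\big]X^-=(\mu_1-\theta)(\mu_2-\theta)X^-\ \ge\ 0.
\]
Since $F(0)=0$, it follows that $F\ge0$. By \eqref{sign}, $(m-\theta)D=F+\Delta\ge0$. As $m$ is a convex combination of $\mu_1$ and $\mu_2$, we have $m>\theta$, and so $D\ge0$.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}.}
Lemma \ref{pathlow} gives $P(X(t)>x)\ge P(Z(t)>x-b(t))$. Letting $t\to\infty$ and applying \eqref{erg} and Lemma \ref{var} completes the proof of Theorem \ref{main2}.

Since $\log\overline\Phi(y)\sim-y^2/2$ as $y\to\infty$, Theorem \ref{main2} implies \eqref{ld}. The two remaining assertions of Theorem \ref{main1} concern only the formula for the exponent, and are checked in the appendix. \qed

\section{Extension to all abandonment rates.}\label{AllSec}
Only the lower bound used Assumption \ref{A1}. To remove it, we follow \cite{MLG} in running the stationary process for a fixed time $T$ and letting $T\to\infty$ last. We do not require the path to stay positive. It is enough to bound $D(T)$, on the event $\{Z(T)\ge0\}$, by a random variable independent of $Z(T)$.

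\begin{proof}[Proof of Theorem \ref{main3}]
Let $Y(0)$ have law $\pi$ and be independent of the noise. The process $(U,Z)$ still starts from zero. Thus \eqref{ode} holds with $\Delta(0)=-V(0)$ and $D(0)=X(0)$. Since $X^-\le Z^-+|B|/\theta+|D|$, the function $f=|D|+|\Delta|$ satisfies
\begin{equation}\label{gron}
f(s)\le f(0)+C\int_0^s\big(1+Z^-(u)+f(u)\big)\,du,
\end{equation}
where $C$ depends only on the model parameters.

Fix $T>0$, and for $0\le s\le T$ write
\[
Z(s)=\rho(s)Z(T)+Z^\perp(s),\qquad \rho(s)=\frac{\E[Z(s)Z(T)]}{\E[Z(T)^2]}.
\]
The continuous Gaussian process $Z^\perp$ is independent of $Z(T)$. Also $\rho\ge0$. Indeed, with $t=T$ in \eqref{G} we have $Z(T)=G(0)$ and $e^{-\theta(T-s)}Z(s)=G(0)-G(s)$, and these have non-negative covariance by \eqref{pos}.

On $\{Z(T)\ge0\}$ we therefore have $Z^-\le M:=\max_{[0,T]}|Z^\perp|$ throughout $[0,T]$. On this event, Gronwall's inequality applied to \eqref{gron} gives
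\[
|D(T)|\le L:=e^{CT}\big(f(0)+CT(1+M)\big).
\]
The finite random variable $L$ is a function of $Y(0)$ and $Z^\perp$, so it is independent of $Z(T)$. Choose $K\ge0$ with $P(L\le K)\ge\frac12$. For every $x\ge0$, stationarity gives
\[
P(W>x)=P\big(Z(T)+b(T)+D(T)>x\big)\ge\tfrac12P\big(Z(T)>x+K+|B|/\theta\big).
\]
Hence $\liminf_{x\to\infty}x^{-2}\log P(W>x)\ge-1/(2\E[Z(T)^2])$. Let $T\to\infty$, apply Lemma \ref{var}, and combine with the upper bound of Theorem \ref{main2}.
\end{proof}

\section{Conclusion.}\label{ConcSec}
The limiting diffusion differs from a linear OU process only through terms proportional to idleness. Idleness lowers $V$, so during an excursion above zero the queue is pushed upward no harder than the linear process. Under Assumption \ref{A1}, the net effect of idleness is also to keep $X$ above the linear process. These two facts explain the agreement of exponents discovered in \cite{MLG}.

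Two questions remain. One is to find the exact asymptotics of $P(W>x)$, including the prefactor. The other is to decide for which phase-type service distributions the linear process still gives the exponent. Our upper bound rests on the signs in \eqref{sign} and \eqref{pos}, which we have established only for a mixture of two exponentials.

\section{Appendix.}
Let $c=\frac12\E[S^2]-1=p_1\mu_1^{-2}+p_2\mu_2^{-2}-1$. This is the variance of a random variable equal to $1/\mu_i$ with probability $p_i$. Hence, by \eqref{id},
\[
c=p_1p_2\big(\mu_1^{-1}-\mu_2^{-1}\big)^2=\frac{k}{m^2}=\frac{a-1}{m},\qquad 1+c=\frac{\mu_1+\mu_2-1}{\mu_1\mu_2}.
\]
Using the last display in the proof of Lemma \ref{var}, the true exponent \eqref{ld} and the conjectured exponent \eqref{conj} are respectively
\begin{equation}\label{two}
-\frac{\theta}{2\big(1+c\,\frac{m}{m+\theta}\big)}\qquad\text{and}\qquad-\frac{\theta}{2(1+c)}.
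\end{equation}

\subsection{Proof that the true exponent is smaller.}
If $\mu_1\ne\mu_2$, then $c>0$. Since $0<m/(m+\theta)<1$, the first expression in \eqref{two} is strictly smaller than the second. \qed

\subsection{Proof that two moments do not determine the exponent.}
Take $(p_1,\mu_1,\mu_2)=(\frac14,\frac12,\frac32)$ and $(p_1,\mu_1,\mu_2)=(\frac47,\frac23,3)$. Both distributions have $\E[S]=1$ and $\E[S^2]=\frac83$, so $c=\frac13$. The first has $m=\frac34$ and the second has $m=2$. At $\theta=\frac14$ both satisfy Assumption \ref{A1}, and their exponents are $-\frac1{10}$ and $-\frac{27}{280}$. \qed

\end{document}
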